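# Absence of a critical atom number in squeezed Bose-Bose drops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density-functional theory predicts that a Bose-Bose drop squeezed in one direction is bound only above a critical atom number. For $^{39}$K this number is $10^3$–$10^4$ and is roughly proportional to the oscillator length $a_{\rm ho}$. We prove in two settings that the many-body Schrödinger equation has no such threshold. First, in a symmetric mixture with opposite intra- and interspecies potentials, a self-bound drop exists for every atom number $N\ge2$ and every $a_{\rm ho}$. If the potential has a nonnegative Fourier transform, the energy needed to split a balanced drop has a positive lower bound independent of $N$. Second, we treat general short-range potentials with $a_{12}<0<a_{11},a_{22}$, hard cores included. Every mixed cluster that lies strictly below the free-space binding threshold is bound for all sufficiently large $a_{\rm ho}$, with binding energy $B$ given by $\ln(\hbar\omega_z/B)\sim\sqrt{2\pi}\,a_{\rm ho}/|a_{12}|$. We also show that the threshold of the functional itself is exactly linear in $a_{\rm ho}$ over an explicit range.

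## I. Introduction

A Bose mixture in which attraction between the species slightly outweighs repulsion within them can form a dilute liquid, stabilized by quantum fluctuations [1]. Drops of this liquid have been made with $^{39}$K, both in a planar trap [2] and in free space [3]. In both experiments the drops were lost below a critical atom number $N_c$. This number has become a standard test of the mean-field plus Lee-Huang-Yang (MFLHY) theory and of functionals fitted to quantum Monte Carlo (QMC) energies [4].

Sanuy *et al.* [5] used these functionals to follow $N_c$ as the planar trap is tightened. They obtained a nearly linear dependence on $a_{\rm ho}$, with values from 11300 down to 970. They also noted that their curves do not extrapolate to the two-dimensional value $N_c=2$.

That value rests on the Bogoliubov functional of a strictly planar mixture, which binds drops of any size [6]. The dimensional crossover has been studied at the same level of approximation [7], and quasi-two-dimensional drops have recently been observed [8]. Beyond this level, the results we know of concern a few atoms. A planar trap binds any pair with negative scattering length [9], and trimers have been followed through the crossover [10]. In two dimensions, Guijarro *et al.* [11] found numerically that clusters with up to three atoms of each species are bound when the repulsion is weak. They also found that balanced clusters break into dimers when it is strong. A bound dimer therefore does not settle whether a large drop holds together.

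Here we answer this question for the three-dimensional many-body Hamiltonian in a planar trap, without a functional or a local density approximation. We prove that the drop lies strictly below every breakup threshold. Theorem 1 covers all atom numbers and all squeezing strengths for a symmetric class of potentials. Theorem 2 covers unequal scattering lengths, hard cores and arbitrary compositions, for weak squeezing.

Several of our tools are known. These are the binding of weak potentials in two dimensions [12], the Gaussian-field representation of charge-symmetric systems [13], the convexity of moment growth rates [14], and localization with logarithmic Hardy inequalities [15].

Section II defines the model and proves two lemmas. Section III contains the theorems and compares them with the functional. Section IV summarizes the results and their limits.

## II. Methods

We use units $\hbar=m=a_{\rm ho}=1$, so that $\omega_z=1$, and write $\mathbf r=(\mathbf x,z)$. A set $X$ of $N=N_1+N_2$ atoms with species labels $\sigma_i$ has the Hamiltonian $H=H_0+V$, where

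$$
H_0=\sum_i\left[-\tfrac12\nabla_i^2+\tfrac12(z_i^2-1)\right],\qquad V=\sum_{i<j}v_{\sigma_i\sigma_j}(r_{ij}). \tag{1}
$$

We denote the kinetic energy by $T$ and its in-plane part by $T_\perp$. Note that $H_0\ge T_\perp$. The lowest energy is the same with or without Bose symmetry, so trial states need not be symmetrized.

The binding energy is $B(X)=B(N_1,N_2)=-\inf\operatorname{spec}H$. It vanishes for one atom. The separation energy is

$$
S(X)=B(X)-\max_{\emptyset\ne Y\subsetneq X}\,[B(Y)+B(X\setminus Y)]. \tag{2}
$$

Moving two subsets far apart shows that $S\ge0$. We call $X$ *bound* if $S(X)>0$.

A bound set has a normalizable ground state once the in-plane center of mass is removed. This is the Hunziker–van Winter–Zhislin theorem [16], whose proof applies with the partition of unity taken in the plane. States of large in-plane diameter have energy at least $-B+S-o(1)$. Configurations of bounded diameter give only discrete spectrum, because the trap confines $z$.

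A *fragment* is a bound set or a single atom. If $X$ is not bound, repeated use of Eq. (2) divides it into at least two fragments with

$$
B(X)=\sum_l B(Y_l). \tag{3}
$$

We will contradict Eq. (3) by joining two of them.

Let $Y,Y'$ be fragments with normalized ground states $\Psi,\Psi'$ and mutual interaction $V_{YY'}$. Let $\mathbf R$ be the in-plane separation of their centers of mass. Angle brackets denote the average with weight $\Psi^2\Psi'^2$ at fixed $\mathbf R$. Take a bounded Lipschitz function $F$ that is invariant under common in-plane translations and vanishes on any hard cores between the fragments. Define

$$
\mathcal Q[F]=\int d^2R\,\Big\langle \tfrac12\sum_i|\nabla_iF|^2+V_{YY'}F^2\Big\rangle . \tag{4}
$$

We also use the planar cutoff $h_b(\mathbf x)$. It equals $1$ for $|\mathbf x|\le1$, $1-\ln|\mathbf x|/\ln b$ for $1\le|\mathbf x|\le b$, and $0$ beyond. It satisfies $\int|\nabla h_b|^2d^2x=2\pi/\ln b$.

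**Lemma 1.** *If the integral (4) converges absolutely and $\mathcal Q[F]<0$, then $B(Y\cup Y')>B(Y)+B(Y')$.*

*Proof.* Take the trial state $\Psi\Psi'Fh_b(\mathbf R)$. By the Schrödinger equations of the fragments, the expectation of $H+B(Y)+B(Y')$ in this state is $\mathcal Q[Fh_b]$. As $b\to\infty$, $h_b$ increases to 1 and its gradient tends to zero in $L^2$. Since $F$ is bounded, $\mathcal Q[Fh_b]\to\mathcal Q[F]<0$. ∎

We call a radial potential *admissible* if it vanishes beyond a range $r_0$, is bounded outside a possible hard core, and has neither a bound state nor a zero-energy resonance in free space. We keep such potentials fixed in physical units and let $\epsilon=r_0/a_{\rm ho}\to0$. In oscillator units the range is then $\epsilon$, and the scattering length $a$ is proportional to $\epsilon$. The next lemma is the finite-range form of a result of Ref. [9].

**Lemma 2.** *Consider two atoms with an admissible potential. If $a>0$, then $B=0$ for small $\epsilon$. If $a<0$, then $\ln(1/B)=[1+o(1)]\sqrt{2\pi}/|a|$.*

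*Proof.* Write the relative wave function as $\varphi(z)\chi(\mathbf r)$, with $\varphi^2=e^{-z^2/2}/\sqrt{2\pi}$. Its energy is

$$
q[\chi]=\int d^3r\,\varphi^2\left(|\nabla\chi|^2+v\chi^2\right).
$$

Let $f_0$ be the zero-energy scattering solution, which equals $1-a/r$ for $r>\epsilon$. Let $f$ be obtained by cutting off $f_0-1$ smoothly between $r=1/2$ and $r=1$. Integration by parts and $\varphi^2=(2\pi)^{-1/2}+O(r^2)$ give

$$
q[f]=\sqrt{8\pi}\,a+O(\epsilon^2). \tag{5}
$$

Let $a<0$ and choose $\ln b^2=\theta\sqrt{2\pi}/|a|$ with $\theta>1$. Then $q[fh_b]=q[f]+2\pi/\ln b$ is negative and of order $\epsilon$, while the squared norm is $O(b^2)$. Hence $\ln(1/B)\le[1+o(1)]\sqrt{2\pi}/|a|$.

For the opposite bound, fix a small $\delta$. In the ball $r<\delta$ we have $1-\delta^2\le\sqrt{2\pi}\varphi^2\le1$. The integrand there is therefore at least

$$
(2\pi)^{-1/2}(1-\delta^2)\left(|\nabla\chi|^2+v'\chi^2\right),
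$$

where $v'$ is $v$ with its negative part divided by $1-\delta^2$. The scattering length $a'$ of $v'$ satisfies $a'/a\to1$ as $\delta\to0$.

Following Dyson [17], minimize along each ray at fixed boundary value. The minimizer is the nodeless scattering solution, so the ball contributes at least

$$
\sqrt{8\pi}\,(1-\delta^2)\,\frac{a'}{1-a'/\delta}\;\overline{\chi^2}, \tag{6}
$$

where the bar is the mean over the sphere $r=\delta$. This proves the claim for $a>0$.

For $a<0$, let $D$ be the contribution to $q[\chi]$ from outside the ball. Let $\chi_0$ be the $\varphi^2$-weighted mean of $\chi$ on the cylinder $|\mathbf x|=1$. The Poincaré and trace inequalities give $\overline{(\chi-\chi_0)^2}\le C_\delta D$. For small $\lambda>0$, minimization outside the cylinder yields a modified Bessel function and gives

$$
D+\lambda\|\varphi\chi\|^2\ge[4\pi+o(1)]\,\chi_0^2/\ln(1/\lambda).
$$

Together these imply

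$$
\overline{\chi^2}\le[1+o(1)]\,\frac{\ln(1/\lambda)}{4\pi}\left(D+\lambda\|\varphi\chi\|^2\right).
$$

Now set $\ln(1/\lambda)=\theta\sqrt{2\pi}/|a|$ with $\theta<1$, and take first $\delta$ and then $\epsilon$ small. Equation (6) gives $q[\chi]+\lambda\|\varphi\chi\|^2\ge0$, so $B\le\lambda$. ∎

## III. Results

We begin with the symmetric mixture

$$
v_{11}=v_{22}=u,\qquad v_{12}=-u. \tag{7}
$$

Here $u$ is continuous, not identically zero, and satisfies $|u(r)|\le C(1+r)^{-3}$.

This class contains every symmetric pair of scattering lengths in the droplet regime $a_{12}<-a_{11}<0$. To see this, take a Gaussian $u$. As its strength grows from zero to the first resonance, $|a_{12}|/a_{11}$ varies continuously from 1 to infinity. The width then sets the overall scale.

Let $B_N$ be the largest binding energy among all compositions with $N$ atoms.

**Theorem 1.** *Assume Eq. (7), and let $a_{\rm ho}$ be arbitrary.*

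*(a) For every $N\ge2$, each composition that attains $B_N$ is bound.*

*(b) Suppose also that $u$ has a nonnegative Fourier transform, and let $N=2n$. Then $B_N=B(n,n)$. The ratio $B_N/N$ is nondecreasing in $n$ and is at most $u(0)/2$. Moreover,*

$$
S(n,n)\ge\min\{B_2/2,\;B_4-2B_2\}>0\qquad\text{for all }n\ge1. \tag{8}
$$

*Proof of (a).* Suppose that a maximizing set is not bound, and take two fragments $Y,Y'$ from Eq. (3). Exchange the species of all atoms in $Y'$. This preserves its binding energy, its ground state and the total atom number, but it reverses the sign of $V_{YY'}$. For one of the two labelings, therefore, $\mathcal Q[1]\le0$.

The function $V_{YY'}$ is not identically zero, as one sees by bringing a single pair close while the other atoms stay far away. Also, $\Psi\Psi'$ is strictly positive. Hence there is a smooth, compactly supported $G$ with $\int d^2R\,\langle V_{YY'}G\rangle<0$. For small $t>0$,

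$$
\mathcal Q[1+tG]=\mathcal Q[1]+2t\int d^2R\,\langle V_{YY'}G\rangle+O(t^2)<0 .
$$

By Lemma 1, joining the two fragments gains energy. Keeping the remaining fragments far away, we obtain $N$ atoms with binding energy larger than $B_N$. This is a contradiction. ∎

*Proof of (b).* Fix a strictly positive normalized orbital $\phi$ and set $Z_t=\langle\phi^{\otimes N}|e^{-tH}|\phi^{\otimes N}\rangle$. The operator $e^{-tH}$ has a positive kernel, and functions bounded by a multiple of $\phi^{\otimes N}$ are dense. It follows that $B(N_1,N_2)=\lim_{t\to\infty}t^{-1}\ln Z_t$.

Let $\mu_t$ be the Feynman–Kac measure on paths $\Gamma$ of one trapped atom, with weight $\phi$ at both ends. Its total mass is at most 1. With $s_i=\pm1$ for the two species,

$$
Z_t=\int\prod_i d\mu_t(\Gamma_i)\,\exp\Big[-\sum_{i<j}s_is_jW(\Gamma_i,\Gamma_j)\Big],
$$

where $W(\Gamma,\Gamma')=\int_0^tu(|\Gamma_\tau-\Gamma'_\tau|)\,d\tau$.

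The kernel $W$ is positive semidefinite, so it is the covariance of a centered real Gaussian process $\xi(\Gamma)$. The Gaussian characteristic function gives

$$
Z_t=\mathbb E\big[\zeta_t^{N_1}\bar\zeta_t^{N_2}\big],\qquad \zeta_t=e^{tu(0)/2}\int d\mu_t(\Gamma)\,e^{i\xi(\Gamma)} . \tag{9}
$$

For real $p\ge0$ define

$$
\Lambda(p)=\limsup_{t\to\infty}t^{-1}\ln\mathbb E|\zeta_t|^p .
$$

By Hölder's inequality $\Lambda$ is convex. It satisfies $\Lambda(0)=0$ and $\Lambda(p)\le p\,u(0)/2$, so $\Lambda(p)/p$ is nondecreasing and bounded above. Equation (9) shows that

$$
B(N_1,N_2)\le\Lambda(N_1+N_2),\qquad B(n,n)=\Lambda(2n).
$$

This proves all the claims except Eq. (8).

Now split the balanced drop into sets of $k$ and $N-k$ atoms, with any compositions. If one set is a single atom, the cost is at least

$$
\Lambda(N)-\Lambda(N-1)\ge\Lambda(N)/N\ge B_2/2 .
$$

If $2\le k\le N-2$, convexity gives $\Lambda(k)+\Lambda(N-k)\le\Lambda(2)+\Lambda(N-2)$. The cost is then at least

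$$
\Lambda(N)-\Lambda(N-2)-\Lambda(2)\ge\Lambda(4)-2\Lambda(2)=B_4-2B_2 .
$$

Both lower bounds are positive by part (a), applied to $N=2$ and $N=4$. ∎

Under the assumption of part (b), the energy is extensive and the balanced composition is exactly optimal. The dimer and the tetramer alone guarantee the stability of every larger balanced drop.

We next remove the symmetry and allow hard cores. We assume that the cluster lies strictly below its free-space binding threshold, in the sense that

$$
T+(1+\eta)V\ge0\quad\text{for some }\eta>0. \tag{10}
$$

Equivalently, the untrapped atoms remain unbound if their mass is slightly increased. The condition passes to smaller $\eta$ and to subsets of the atoms.

A sufficient condition for Eq. (10) is that $v_{11},v_{22}\ge0$ and that $\max(N_1,N_2)\,v_{12}$ is admissible. This follows by sharing $T$ among the unlike pairs. For $^{39}$K, the estimated free-space critical numbers are 16000–230000 [4]. We therefore expect Eq. (10) to hold throughout the range of critical numbers reported in Ref. [5], although we do not prove this.

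**Theorem 2.** *Let the three potentials be admissible, with $a_{12}<0<a_{11},a_{22}$. Let $N_1,N_2\ge1$ satisfy Eq. (10). There is a length $a_*$, depending on the potentials and on $N_1,N_2$, such that the cluster is bound for all $a_{\rm ho}>a_*$. As $a_{\rm ho}\to\infty$, in physical units,*

$$
\ln\frac{\hbar\omega_z}{B(N_1,N_2)}=[1+o(1)]\,\frac{\sqrt{2\pi}\,a_{\rm ho}}{|a_{12}|}. \tag{11}
$$

No condition is placed on the ratio $N_1/N_2$ or on the sign of $a_{12}+\sqrt{a_{11}a_{22}}$.

*Proof.* Put $\mathcal L=\sqrt{2\pi}/|a_{12}|$, which is of order $1/\epsilon$. Constants below may depend on $N$ and on fixed auxiliary parameters, but not on $\epsilon$.

*Step 1: a lower bound on $H$.* Fix $0<\theta<1$ and let $\lambda=e^{-\theta\mathcal L}$. We show that there is $c>0$ such that, for small $\epsilon$ and every subset of the atoms,

$$
H\ge cH_0-\lambda . \tag{12}
$$

Let $H'=H_0+(1+\eta)V$. Scattering lengths depend continuously on $\eta$. By Lemma 2 we can thus choose $\eta$ so small that Eq. (10) holds and every two-atom binding energy of $H'$ is at most $\lambda$ for small $\epsilon$. Since $(1+\eta)H=H'+\eta H_0$, this proves Eq. (12) for two atoms.

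For three or more atoms, let $d_1\le d_2$ be the two smallest in-plane pair distances. Set $\ell=1+\ln(d_2/d_1)$, so that $\ell d_1\le d_2$. We first note the Hardy inequality

$$
(\ell d_1)^{-2}\le CT_\perp . \tag{13}
$$

To prove it, use the in-plane relative vectors $\mathbf y,\mathbf y'$ of two distinct pairs as independent coordinates. At fixed $\mathbf y'$, the logarithmic Hardy inequality in a disk reads

$$
\int_{|\mathbf y|<|\mathbf y'|}\frac{|\psi|^2\,d^2y}{|\mathbf y|^2\,[1+\ln(|\mathbf y'|/|\mathbf y|)]^2}\le C\int_{|\mathbf y|<|\mathbf y'|}\Big(|\nabla_{\mathbf y}\psi|^2+\frac{|\psi|^2}{|\mathbf y'|^2}\Big)d^2y .
$$

In this disk $|\mathbf y'|^{-2}\le2/(|\mathbf y|^2+|\mathbf y'|^2)$. The last term is therefore controlled by the ordinary Hardy inequality in four dimensions. Integrating over the other coordinates and summing over the choices of pairs gives Eq. (13).

For small $\kappa>0$, define two angles, each truncated to $[0,\pi/2]$:

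$$
\vartheta_1=\tfrac\pi2+\kappa\ln(d_2/\kappa),\qquad \vartheta_2=\kappa\ln\ell .
$$

We localize with the functions

$$
J_0=\cos\vartheta_1,\qquad J_1=\sin\vartheta_1\cos\vartheta_2,\qquad J_{ij}=\sin\vartheta_1\sin\vartheta_2\;\mathbf 1[ij\text{ is the closest pair in the plane}].
$$

They are Lipschitz, because $\vartheta_2$ vanishes when two pairs tie, and their squares sum to 1. The localization formula [16] reads

$$
H'=\sum JH'J-\tfrac12\sum|\nabla J|^2 ,
$$

and its last term is at most $C\kappa^2/(\ell d_1)^2$ in magnitude. Once $\epsilon$ is small compared with the scales fixed by $\kappa$, the pieces are bounded as follows.

- On the support of $J_0$ we have $d_2\le\kappa$, and Eq. (10) gives $H'\ge-N/2$. This piece is at least $-N\kappa^2/(2d_2^2)$.
- On the support of $J_1$, both $d_2$ and $d_1/d_2$ are bounded below. Hence $d_1>\epsilon$, no atoms interact, and this piece is nonnegative.
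- On the support of $J_{ij}$ we have $d_2>\epsilon$. Only the pair $ij$ interacts, so this piece is at least $-\lambda J_{ij}^2$.

With Eq. (13) we obtain $H'\ge-\lambda-C\kappa^2T_\perp$. Choosing $C\kappa^2\le\eta/2$ proves Eq. (12).

Equation (12) gives $B\le\lambda$ for every $\theta<1$. Also $B(N_1,N_2)\ge B(1,1)$, so Lemma 2 completes the proof of Eq. (11).

*Step 2: fragments are wide and lie in the lowest transverse mode.* The ground state of a fragment has nonpositive energy. By Eq. (12), its expectation of $H_0$ is at most $\lambda/c$. This has two consequences.

First, the transverse gap is 1. The joint distribution of the $z_i$ therefore differs from that of the oscillator ground state by $O(\sqrt\lambda)$ in $L^1$.

Second, the Cauchy–Schwarz and Ladyzhenskaya inequalities give, for any disk of radius $2b$ in the plane,

$$
\int_{\rm disk}|\psi|^2\le Cb\,\|\psi\|\,\|\nabla\psi\| .
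$$

Hence the in-plane relative vector of two atoms in a fragment lies in any given disk of radius $2b$ with probability $O(b\sqrt\lambda)$.

*Step 3: fragments attract.* Suppose that the cluster is not bound. Both species are present, so two fragments $Y,Y'$ in Eq. (3) contain an unlike pair with one atom in each.

Fix $K>0$ with $(1+K)|a_{12}|>N^2\max(a_{11},a_{22})$. Define $b$ by

$$
\ln b^2=\frac{K}{1+K}\,\mathcal L ,
$$

and choose $\theta$ between $K/(1+K)$ and 1. Then $b\sqrt\lambda$ is exponentially small in $1/\epsilon$.

We use $F=\prod_{i\in Y,\,j\in Y'}f_{ij}$. For a like pair, $f_{ij}$ is the function $f$ of Lemma 2. For an unlike pair, $f_{ij}=f\,(1+Kh_b)$. All factors are bounded uniformly in $\epsilon$ and equal 1 beyond in-plane distance $b$.

Like pairs have the energy (5). For unlike pairs,

$$
q[f_{ij}]=(1+K)^2q[f]+\frac{2\pi K^2}{\ln b}=-\sqrt{8\pi}\,(1+K)|a_{12}|+O(\epsilon^2). \tag{14}
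$$

Let $w_{ij}=|\nabla f_{ij}|^2+v\,f_{ij}^2$, and let $\tilde w_{ij}$ be the same expression with $|v|$. The in-plane integral of $\tilde w_{ij}$ is bounded uniformly in $z$ and $\epsilon$.

The integrand of Eq. (4) equals $\sum w_{ij}$ unless two distinct cross pairs, $ij$ and $kl$, are both within in-plane distance $b$. In that case the difference is at most $C\sum\tilde w_{ij}$, and

$$
|(\mathbf x_k-\mathbf x_i)-(\mathbf x_l-\mathbf x_j)|<2b .
$$

This last event does not involve $\mathbf R$. By Step 2 and the independence of the two fragments, its probability is $O(b\sqrt\lambda)$. Integrating over $\mathbf R$ first, we find that the error is $O(b\sqrt\lambda)$.

In each main term, the $\mathbf R$ integration leaves only the distribution of $z_i-z_j$. By Step 2 this equals $\varphi^2$ up to $O(\sqrt\lambda)$ in $L^1$. Therefore

$$
\mathcal Q[F]=\sum_{ij}q[f_{ij}]+O(b\sqrt\lambda)\le\sqrt{8\pi}\left[N^2\max(a_{11},a_{22})-(1+K)|a_{12}|\right]+O(\epsilon^2).
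$$

The bracket is negative and proportional to $\epsilon$, so $\mathcal Q[F]<0$ for small $\epsilon$. Lemma 1 then contradicts Eq. (3). ∎

Equation (14) shows what a local functional omits. In a very wide drop, pair correlations enhance the interspecies attraction by an arbitrarily large factor $1+K$, whereas the functional keeps its coupling fixed.

Finally, we identify the threshold that the functional does have. With the zero-point energy subtracted, the functional of Ref. [5] is

$$
\mathcal E[\psi]=\int d^3r\left[\tfrac12|\nabla\psi|^2+\tfrac12(z^2-1)\psi^2+\alpha\psi^4+\beta\psi^{2+2\gamma}\right],\qquad\alpha<0<\beta .
$$

Let $e_0=\max_\rho(|\alpha|\rho-\beta\rho^\gamma)$ be the bulk binding energy per atom.

The threshold turns out to be the Townes number [18], which is familiar for a frozen transverse profile [8]. Its independence of the stabilizing term was noted variationally in Ref. [19]. We add an explicit range in which it is exact for the three-dimensional functional.

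**Proposition.** *Let $1<\gamma\le3/2$ and $e_0\le(81/16\pi)\hbar\omega_z$. Then $\mathcal E$ takes negative values at atom number $N$ if and only if*

$$
N>N_T=\frac{\sqrt{2\pi}\,c_T}{4}\,\frac{\hbar^2a_{\rm ho}}{m|\alpha|}\simeq7.332\,\frac{\hbar^2a_{\rm ho}}{m|\alpha|}. \tag{15}
$$

Here $c_T\simeq11.701$ is the constant in the sharp planar inequality $\int n^2\le(2N/c_T)\int|\nabla\sqrt n|^2$, where $N=\int n$. Equality holds for the Townes profile [18].

*Proof.* For a normalized transverse profile $g(z)$, put

$$
t=\tfrac12\int(g'+zg)^2dz,\qquad I=\int g^4dz .
$$

The oscillator ground state has $t=0$ and $I=I_0=1/\sqrt{2\pi}$. We first prove

$$
t\ge\tfrac32(I-I_0)^2 \tag{16}
$$

by a standard transport argument [20]. By approximation, take $g>0$ with Gaussian tails. Regard $p=g^2$ and $z$ as functions of $M=\int_{-\infty}^zg^2$, so that $z'=1/p$ and $2t=\int_0^1(p'/2+z)^2dM$.

Let $p_0,z_0$ belong to the ground state, for which $p_0'/2+z_0=0$, and set $\Delta=p-p_0$. Integration by parts gives

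$$
\int\Delta'(z-z_0)\,dM=\int\frac{\Delta^2}{pp_0}\,dM\ge0 ,
$$

so $2t\ge\frac14\int\Delta'^2dM$. Since $I-I_0=\int(\frac12-M)\Delta'\,dM$, the Cauchy–Schwarz inequality yields Eq. (16).

Now write $\psi=\sqrt{n(\mathbf x)}\,g(\mathbf x,z)$. By Jensen's inequality, the transverse and interaction energy per atom at $\mathbf x$ is at least $t-|\alpha|nI+\beta(nI)^\gamma$. We claim that this is at least $-|\alpha|nI_0$.

The claim is immediate if $I\le I_0$. Otherwise set $\tau=1-I_0/I$. Then

$$
|\alpha|\tau\, nI-\beta(nI)^\gamma\le e_0\tau^{\gamma/(\gamma-1)}\le\frac{81}{16\pi}\tau^3\le\frac{3}{4\pi}\frac{\tau^2}{(1-\tau)^2}\le t .
$$

The last two steps use $\tau(1-\tau)^2\le4/27$ and Eq. (16). The claim follows, and hence

$$
\mathcal E\ge\int d^2x\left[\tfrac12|\nabla\sqrt n|^2-|\alpha|I_0n^2\right]\ge\tfrac12\Big(1-\frac N{N_T}\Big)\int d^2x\,|\nabla\sqrt n|^2 .
$$

This is nonnegative for $N\le N_T$.

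For $N>N_T$, multiply the oscillator ground state by a Townes profile of width $L$. The energy is a negative multiple of $L^{-2}$ plus $O(L^{-2\gamma})$, which is negative for large $L$. ∎

For the MFLHY functional, $\gamma=3/2$ and

$$
|\alpha|=\frac{4\pi\hbar^2}{m}\,\frac{|a_{12}+\sqrt{a_{11}a_{22}}|\,\sqrt{a_{11}a_{22}}}{(\sqrt{a_{11}}+\sqrt{a_{22}})^2}.
$$

With the scattering lengths of Ref. [4], $e_0\le0.84\,\hbar\omega_z$ for every field and trap in Ref. [5]. This is within the allowed bound $81/16\pi\simeq1.61$.

For the QMC functional at 56.639 G, Ref. [21] gives $\alpha=-0.203$, $\beta=12.152$ and $\gamma=1.440$. We take these in units of length $a_{11}$ and energy $\hbar^2/2ma_{11}^2$. They give $e_0<0.04\,\hbar\omega_z$, so the proposition again applies.

**Table I.** Exact thresholds (15) and the numerical estimates listed in Ref. [5].

| $a_{\rm ho}/0.639\,\mu$m | 0.25 | 0.5 | 0.75 | 0.9 | 1 |
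|---|---|---|---|---|---|
| MFLHY, 56.337 G, Eq. (15) | 1308 | 2616 | 3924 | 4709 | 5232 |
| MFLHY, 56.337 G, Ref. [5] | 1400(50) | 2600(50) | 3600(50) | 4300(100) | 5570 |
| QMC, 56.639 G, Eq. (15) | 2850 | 5710 | 8560 | 10270 | 11410 |
| QMC, 56.639 G, Ref. [5] | 3850(50) | 5700(100) | 8350(100) | 10300(100) | 11300 |

The exact threshold is a straight line through the origin. The departure from linearity reported at 56.639 G is therefore not a property of the functional.

## IV. Summary and Conclusions

We have shown in two settings that the critical atom number of a squeezed Bose-Bose drop disappears from the exact many-body problem. For the symmetric potentials (7), drops of every size $N\ge2$ are bound at every squeezing strength. For potentials of positive type, the separation energy of balanced drops is bounded below uniformly in $N$. For general admissible potentials, every mixed cluster strictly below the free-space threshold is bound in sufficiently weak traps, with the exponent (11). In these settings the value $N_c=2$, previously associated with the two-dimensional limit, holds at finite $a_{\rm ho}$.

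Some questions remain open. We have not evaluated $a_*$, and our argument does not bound it uniformly in $N$. Thus Theorem 2 does not certify a given $^{39}$K drop at a given oscillator length. A proof for all $N$ and all $a_{\rm ho}$ with unequal intraspecies potentials is also lacking.

The results do not conflict with the measured thresholds. For $^{39}$K at $a_{\rm ho}=0.639\,\mu$m, the exponent in Eq. (11) is about 570, so small clusters are bound far too weakly to be seen. We expect $N_T$ to mark a crossover from this exponentially weak binding to the observable liquid. Deriving that crossover from the Hamiltonian (1) is the natural next step.
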